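# Longest Unbordered Factors in Sublinear and Compressed Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieno recently computed the longest unbordered factors of a string of length $n$ in $O(n)$ time. We use his key lemma to prove a localization theorem: the two endpoints of a longest unbordered factor have matching contexts whose length is at least a constant fraction of the distance to the nearer end of the text. This reduces the problem to local pattern matching queries. We obtain a near-linear algorithm for grammar-compressed strings, for which no polynomial bound appears to have been known, and a near-linear algorithm for run-length encoded strings. We also obtain the optimal time $O(n/\log_\sigma n)$ for packed strings and the quantum query complexity $\tilde\Theta(\sqrt n)$.

## 1. Introduction

A *border* of a word is a nonempty proper prefix that is also a suffix. The study of longest unbordered factors (LUFs) goes back to Ehrenfeucht and Silberger [ES]. An LUF can be computed in time $O(n^{1.5})$ by Gawrychowski et al. [GKSS], $O(n\log n)$ by Kociumaka et al. [KKMP, KRRW], and $O(n)$ by Mieno [M].

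We ask whether an LUF can be found without processing the text letter by letter. Cording et al. [CGKK] achieved sublinear time on average, for random strings. For strings with $r$ runs of equal letters, Sekizaki and Mieno [SM] achieved $O(r^{1.5}\log^2 r)$ time in the worst case and $O(r\log^2 r)$ on average. We answer the question in the worst case. Throughout, $\tilde O$ hides factors polylogarithmic in $n$, and machine words have $\Theta(\log n)$ bits.

**Theorem 1.** *The length and one occurrence of an LUF of a string of length $n$ can be computed within the following bounds. All classical algorithms are deterministic.*

| | Input | Best previous bound known to us | New bound |
|---|---|---|---|
| (a) | straight-line program (SLP) of size $g$ | $O(n)$ by decompression and [M], exponential in $g$ | $\tilde O(g)$ time |
| (b) | run-length encoding with $r$ runs | $O(r^{1.5}\log^2 r)$ [SM] | $r\log^{O(1)}r$ time |
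| (c) | packed string, alphabet size $2\le\sigma\le n^{O(1)}$ | $O(n)$ [M] | $O(n/\log_\sigma n)$ time |
| (d) | quantum oracle, bounded error | $n$ queries | $\tilde O(\sqrt n)$ queries |
| (e) | read-only string, equality tests only | no subquadratic time bound | $\tilde O(n)$ time, $\tilde O(1)$ space |

Bound (c) is optimal, and the others are optimal up to polylogarithmic factors. For (c) and (d), note that the LUF length distinguishes $0^n$ from the strings with a single $1$. This requires reading $\Omega(n/\log_\sigma n)$ words, or making $\Omega(\sqrt n)$ quantum queries [BBBV].

Let $\operatorname{lce}(i,j)$ be the length of the longest common prefix of $T[i..n)$ and $T[j..n)$. Let $\operatorname{lcs}(i,j)$ be the length of the longest common suffix of $T[0..i)$ and $T[0..j)$. All five bounds rest on the following new structural result.

**Theorem 2 (localization).** *If $T[i..q)$ is an LUF of $T$, then*
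$$\min(i,\;n-q)\le 512\max\{\operatorname{lce}(i,q),\operatorname{lcs}(i,q)\}.$$

Mieno's key lemma says that one of these two common extensions does not recur farther out in the text. We show that it can avoid recurring only over a distance proportional to its own length. Constants are not optimized.

Lemma 3 below is an order-free variant of the $\alpha$-critical prefixes of Holub and Nowotka [HoN]. Grouping borders by length follows [GKSS, KRRW]. Using one set of basic queries across several models follows [CKW].

## 2. Preliminaries

Let $T=T[0..n)$ with $n\ge2$, and let $T^R$ be its reversal. A *fragment* is an occurrence $T[i..q)$ of a factor. A *cut* is an integer in $[0,n]$. A square with *root* $U$ is *centered* at the cut $z$ if $U$ is a nonempty suffix of $T[0..z)$ and a prefix of $T[z..n)$. A cut is *square-free* if no square is centered there.

We use four elementary facts freely.

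- A shortest border is unbordered and at most half as long as the word.
- The shortest square centered at a cut has an unbordered root.
- Occurrences of an unbordered word do not overlap.
- A word with period $p$ has no unbordered factor longer than $p$.

We also use three known results.

**Fact A** ([HaN]; proved in [M, §2.2]). If $X$ is unbordered and $U$ is a proper prefix of $X$, then $UX$ is unbordered. The mirror statement also holds.

**Fact B** (Duval [D]). If an LUF occurs twice in $T$, its length is a period of $T$.

**Fact C** (Mieno [M, §4]).

1. The rightmost occurrence of an LUF ends at a square-free cut, and the leftmost occurrence starts at one.
2. *(Key lemma.)* Let $T[i..q)$ be an LUF that occurs only once, with $0<i<q<n$. Then $\operatorname{lce}(i,r)<\operatorname{lce}(i,q)$ for all cuts $r>q$, or $\operatorname{lcs}(r,q)<\operatorname{lcs}(i,q)$ for all cuts $r<i$.

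Call an unbordered fragment $T[i..q)$ *special* if every fragment properly containing it is bordered, and one of the following holds.

- **(I)** The cut $q$ is square-free, and $T[q..n)$ is a possibly empty proper prefix of $T[i..q)$.
- **(II)** We have $q<n$, both $i$ and $q$ are square-free, and $\operatorname{lce}(i,r)<\operatorname{lce}(i,q)$ for all cuts $r>q$.

*At least one of $T$ and $T^R$ has a special LUF.* Indeed, if an LUF occurs twice, its rightmost occurrence has type (I) by Facts B and C. A unique LUF that touches an end of $T$ has type (I) in $T$ or $T^R$. Any other unique LUF has type (II) in $T$ or $T^R$ by Fact C.

## 3. The localization theorem

A *repeat* is a triple $M=(a,e,p)$ with $a\le e$ and $T[a..e)=T[a+p..e+p)$. These two fragments are its *source* and *target*. Its *shift* is $p$, and its length is $|M|=e-a$. Shifts are positive unless stated otherwise.

A repeat is *maximal* if it cannot be extended in either direction with the same shift. A border of length $\lambda$ of $T[j..t)$ gives the repeat $(j,\,j+\lambda,\,t-j-\lambda)$, which extends to a unique maximal repeat.

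### 3.1 Growing a repeat

**Lemma 3.** *Let $M=(a,e,p)$ be a maximal repeat.*

1. *If $a>0$, there is $t\in[a+p,\,e+p]$ such that every border of $T[a-1..t)$ has length at least $|M|+2$.*
2. *If $e+p<n$, there is $j\in[a,e]$ such that every border of $T[j..e+p+1)$ has length at least $|M|+2$.*

*Proof.* The two statements are mirror images, so we prove the first. Let $v=T[a..e)$, $c=T[a-1]$ and $c'=T[a+p-1]$. Then $c\ne c'$. Let $W$ be the longest prefix of $c'v$ none of whose nonempty suffixes is a prefix of $cv$. The prefix $c'$ qualifies, so $W$ is nonempty.

We claim that $W$ does not occur in $cv$. Otherwise, let $cw$ be the shortest prefix of $cv$ ending with $W$. Since $W$ starts with $c'$, it is a suffix of $w$. Thus $c'w$ is longer than $W$, so some nonempty suffix $u$ of $c'w$ is a prefix of $cv$. Since $u$ starts with $c$, it is a suffix of $w$. By the choice of $W$ we have $|u|>|W|$. So $u$ is a prefix of $cv$ that ends with $W$ and is shorter than $cw$, a contradiction.

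Put $t=a+p-1+|W|$. A border of $T[a-1..t)$ of length at most $|cv|$ would be a prefix of $cv$ that is a suffix of $W$ or ends with $W$. Both are impossible. ∎

If the fragment in part 1 is bordered, let $\mathsf L(M)$ be the maximal repeat extending its shortest border. Define $\mathsf R(M)$ in the same way from part 2. The step $\mathsf L$ strictly enlarges the source on both sides, and $\mathsf R$ strictly enlarges the target on both sides. For either step, the result $M'=(a',e',p')$ satisfies
$$|M'|>|M|,\qquad a'\le e<e',\qquad e'+p'\ge a+p,\qquad 0<p-p'\le|M'|.\tag{1}$$

To check (1) for $\mathsf L$, let $\lambda\ge e-a+2$ be the border length. Then $p'=t-(a-1)-\lambda<p$ and $e'+p'\ge t\ge a+p$. Hence $p-p'\le e'-a\le|M'|$. For $\mathsf R$, the mirror argument gives $p'<p$ and $a'\le e$. Since $e'+p'>e+p$, we get $0<p-p'<e'-e\le|M'|$.

One step may add only two letters. Combining the two kinds of step doubles the length.

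**Lemma 4.** *If $\mathsf{RL}(M)$ and $\mathsf{RLL}(M)$ are defined, one of them has length greater than $2|M|$.*

*Proof.* The source of $\mathsf L(M)$ contains an unbordered word $B$ with $|B|>|M|$, namely the shortest border that defines it. Let $B$ start at $\alpha$ in the source and at the corresponding position $\beta$ in the target. Put $u=\operatorname{lcs}(\alpha,\beta)$. By maximality, $u$ is the number of letters of $\mathsf L(M)$ before $B$.

Suppose that $\mathsf{RL}(M)$ and $\mathsf{RLL}(M)$ are both shorter than $2|B|$. The enlargement properties and (1) give the following.

- $\mathsf{LL}(M)$ aligns $\alpha$ with an occurrence $\beta'$ of $B$, and $\operatorname{lcs}(\alpha,\beta')>u$.
- $\mathsf{RL}(M)$ aligns $\beta$ with an occurrence $\alpha_1\in(\alpha,\alpha+2|B|)$ of $B$, and $\operatorname{lcs}(\alpha_1,\beta)>u$.
- $\mathsf{RLL}(M)$ aligns $\beta'$ with an occurrence $\alpha_2\in(\alpha,\alpha+2|B|)$ of $B$, and $\operatorname{lcs}(\alpha_2,\beta')>\operatorname{lcs}(\alpha,\beta')>u$.

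Occurrences of $B$ do not overlap, so $\alpha_1=\alpha_2$. Hence the same $u+1$ letters precede $\alpha$, $\beta'$, $\alpha_1$ and $\beta$. This contradicts the definition of $u$. ∎

### 3.2 Proof of localization

**Proposition 5.** *Let $X=T[i..q)$ be special of type (II), and let $k=\operatorname{lce}(i,q)$. Then $\min(i,n-q)\le512k$.*

*Proof.* Note that $k\ge1$. Put $m=q-i$, and suppose that both $i$ and $n-q$ exceed $512k$.

**Step 1: repeats through $i$ are short.**

Let $r>q$. The fragment $T[i..r)$ has a border $U$. The corresponding period is at least $m$, so the suffix occurrence of $U$ starts at or after $q$. By (II), $|U|\le k$. If $\operatorname{lcs}(i,r)\ge|U|$, then $UU$ is centered at $i$, which is impossible. Therefore
$$\operatorname{lcs}(i,r)<k\quad\text{and}\quad\operatorname{lce}(i,r)<k\qquad\text{for all }r>q.\tag{2}$$

Now let $M=(a,e,p)$ be a repeat with $a\le i$ and $e+p>q+k$. The word $T[a..e+p)$ has period $p$ and contains $X$, so $p\ge m$. Equality would give $\operatorname{lce}(i,q)>k$. Together with (2) for $r=i+p$, this proves:

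> $(*)$ If $a\le i$ and $e+p>q+k$, then $p>m$. If also $e\ge i$, then $|M|<2k$.

**Step 2: no word of length $3k$ occurs twice in $T[q..n)$.**

Write $w(r)=\operatorname{lce}(i,r)$. We first show that for every cut $r\ge q+2k$ there is $r'\in(r-2k,r)$ with $w(r')>w(r)$.

Let $M=(a,e,p)$ be the maximal repeat with $p=r-i$ and $a\le i\le e$. By (2), $a>0$ and $a+p>r-k\ge q+k$. The fragment of Lemma 3(1) properly contains $X$, so $\mathsf L(M)=(a',e',p')$ is defined. We have $a'<i$ and $e'+p'\ge a+p>q+k$. By $(*)$ and (1), the cut $r'=i+p'$ lies in $(q,r)$. Moreover,
$$w(r')=e'-i>e-i=w(r),\qquad r'=e'+p'-w(r')>r-2k.$$

Now suppose that $T[z..z+3k)$, with $z\ge q$, occurs again at $z+\delta$ for some $\delta>0$. Let $r$ be the last maximizer of $w$ on $(z,n]$. By the previous paragraph, $r<z+2k$. Hence $r+w(r)<z+3k$, and so $w(r+\delta)\ge w(r)$. This contradicts the choice of $r$.

**Step 3: some word of length $3k$ does occur twice in $T[q..n)$.**

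Put $j=i-18k$ and $H=T[j-3k..j)$. We claim that for every $t\in[q+211k,\;n-18k]$, an occurrence of $H$ ends at a cut in $[t-228k,\;t]$.

Start with the maximal repeat that has shift $t-j$ and satisfies $a\le j\le e$. Proceed in rounds. A round starting from $M$ produces $\mathsf L(M)$, $\mathsf{RL}(M)$, $\mathsf{LL}(M)$ and $\mathsf{RLL}(M)$. The next round starts from the repeat given by Lemma 4. Stop as soon as a repeat of length at least $21k$ appears.

Every produced repeat $M=(a,e,p)$ is reached from the initial one by a path of steps. Lengths increase along this path, each round contributes at most three steps, and each completed round at least doubles the length. So the lengths on the path, including the initial one, sum to at most $9|M|$. By (1),
$$j\le e\le j+9|M|,\qquad t-j-9|M|\le p\le t-j.\tag{3}$$

We show by induction that every produced repeat satisfies $a\le i$ and $e+p>q+k$, and that all required steps are defined. The initial repeat satisfies both inequalities.

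Suppose that $M$ satisfies them. Then $e<i$, since otherwise $(*)$ gives $|M|<2k$, and then (3) gives $e<j+18k=i$. If we have not stopped, then $|M|<21k$, and (3) gives
$$a>i-39k>0,\qquad e+p<t+18k\le n,\qquad a+p>t-210k\ge q+k.$$
Thus both fragments of Lemma 3 exist and properly contain $X$, so both steps are defined. By (1), their results again satisfy the two inequalities. This completes the induction.

Since lengths grow, the process stops at some $M'=(a',e',p')$ with $|M'|\ge21k$. As $j\le e'<i$, we have $a'<j-3k$. So the source of $M'$ contains $T[j-3k..j)$, and an occurrence of $H$ ends at $j+p'\le t$. If $M'$ is the initial repeat, then $j+p'=t$. Otherwise, let $(a,e,p)$ be its predecessor. By (1) and (3),
$$j+p'\ge j+p-(e'-a)\ge t-189k-39k.$$
This proves the claim.

Apply the claim with $t=n-18k$ and with $t=n-247k$. We get occurrences of $H$ ending in the disjoint ranges $[n-246k,\,n-18k]$ and $[n-475k,\,n-247k]$. Both start after $q$, which contradicts Step 2. ∎

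*Proof of Theorem 2.* If the LUF occurs twice, then $\operatorname{lce}(i,q)=n-q$ by Fact B. If $i=0$ or $q=n$, there is nothing to prove. Otherwise, apply Proposition 5 to $T$ or $T^R$. ∎

The algorithms use the following form of the theorem. Call $T[x..q)$ *anchored* if, for every integer $\ell$ with $1\le\ell\le(n-q)/512$, no square with root length at most $\ell$ is centered at $x$ or $q$, and one of the following holds:

- $\operatorname{lce}(x,q)\ge\ell$ and $q$ is square-free;
- $\operatorname{lcs}(x,q)\ge\ell$ and $x$ is square-free.

**Corollary 6.** *A special fragment is anchored in $T$, or its mirror image is anchored in $T^R$. Hence $T$ or $T^R$ has an anchored LUF.*

*Proof.* For type (II), Proposition 5 gives the first alternative in $T$ or the second in $T^R$. For type (I), we have $\operatorname{lce}(i,q)=n-q<q-i$. By Fact A, a square centered at $i$ with root shorter than $q-i$ would give an unbordered fragment properly containing $T[i..q)$. So the first alternative holds. ∎

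Each algorithm below is run on both $T$ and $T^R$ and reports only unbordered fragments. It therefore suffices to show that it reports an LUF whenever an anchored LUF exists.

## 4. Reduction to local queries

A *basic query* is one of the following:

- compute the longest common prefix or suffix of two fragments;
- list the occurrences of a fragment $V$ in a fragment of length less than $2|V|$. These occurrences form an arithmetic progression [KRRW].

A repeat $(a,e,p)$ is *rigid* if at least one of the following holds:

- its word is unbordered;
- no square with root length at most $e-a$ is centered at $a$ or $a+p$;
- no such square is centered at $e$ or $e+p$.

A repeat *contains* another if it has the same shift and its source contains the other's source.

**Lemma 7.** *Let $F,G$ be fragments of length $O(\ell)$. Using $O(1)$ basic queries on fragments of length $O(\ell)$, we can compute $O(1)$ repeats with sources in $F$ and targets in $G$, with the following property. Every rigid repeat of length at least $\ell$ with source in $F$ and target in $G$ is contained in one of them. Here shifts may be arbitrary integers.*

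*Proof.* Cut $G$ into blocks of length $b=\lceil\ell/2\rceil$. The target of such a rigid repeat $(a,e,p)$ contains a whole block $V$. Let $V$ start at $\beta$, so that it also occurs in $F$ at $\beta-p$. It suffices to find $O(1)$ possible values of $\beta-p$ for each block. We then extend each alignment as far as possible within $F$ and $G$.

With $O(1)$ queries we obtain the occurrences of $V$ in $F$ as $O(1)$ progressions. Keep all terms of the progressions that have at most two terms.

Any other progression has a difference $\rho<b/2$, and the union of its occurrences has period $\rho$. Extend this union with period $\rho$ to a maximal interval $[f_0,f_1)$ within $F$. Likewise extend $V$ to $[g_0,g_1)$ within $G$. Suppose that $\beta-p$ belongs to this progression.

- If $T[a..e)$ does not have period $\rho$, the period breaks at the same offset in the source and the target. Then $p=g_0-f_0$ or $p=g_1-f_1$.
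- If $T[a..e)$ has period $\rho$, it is bordered. Say that no square of root length $\rho$ is centered at $a$ or $a+p$; the other case is symmetric. Then $a-\rho<f_0\le a$ and $a+p-\rho<g_0\le a+p$.

In all cases, $p$ differs by less than $\rho$ from $g_0-f_0$ or from $g_1-f_1$. This leaves at most four terms of the progression. ∎

Fix $K=1024$ and a power of two $\tau\le n$. We use $\tau=1$ except in Section 5. Let $N$ be the least power of two exceeding $n$. The *nodes* are the dyadic subintervals of $[0,N)$ of length at least $\tau$, and they form a binary tree. For a node $I=[s,s+\ell)$, define the following fragments, clipped to $T$:
$$F_I=T[s-2\ell..s+3\ell),\qquad G_\ell=T[n-(K+2)\ell..n).$$

**Square centers.** Apply Lemma 7 with $F=G=F_I$. For each resulting repeat $(a,e,p)$ with $p>0$, every cut in $[a+p,e]$ is the center of a square. Let $Q_I$ be the union of these $O(1)$ intervals. The two halves of a shortest centered square form a rigid repeat. Hence:

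> $(**)$ $Q_I$ consists of square centers. It contains every cut of $I$ whose shortest square has root length in $[\ell,2\ell)$.

**Points and triangles.** A *point* $(x,y)$, with $x,y\ge0$ and $x+y<n$, stands for the fragment $T[x..n-y)$. We seek an unbordered point that minimizes $x+y$. A repeat $(a,e,p)$ *covers* the triangle
$$x\ge a,\qquad y\ge n-e-p,\qquad x+y<n-p.\tag{4}$$
For $(x,y)$ in this triangle, the nonempty word $T[x..n-y-p)$ lies in the source and is a suffix of $T[0..n-y)$. So if $p>0$, every covered point is bordered.

**Candidates.** Let $\mathcal M_I$ be the set of repeats with positive shift that Lemma 7 returns for $F_I$ and $G_\ell$. The *cell* of $I$ is $I\times[0,K\ell)$.

The *candidates* of a leaf are the points of its cell with no border shorter than $\tau$. The *candidates* of an internal node $I$ are the points $(x,y)$ of its cell for which some $(a,e,p)\in\mathcal M_I$ satisfies $x+y=n-p$ and one of the following:

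- **(→)** $[x,x+\ell)\subseteq[a,e)$ and $n-y$ is square-free;
- **(←)** $[x-\ell,x)\subseteq[a,e)$ and $x$ is square-free.

Thus the candidates of an internal node lie on $O(1)$ diagonal segments. On each segment, they are selected by the square-freeness of a single cut.

**Lemma 8.**

1. *A candidate of $I$ is unbordered if and only if no repeat of $\mathcal M_J$ covers it, for any node $J\supseteq I$.*
2. *An anchored unbordered point $(x,y)$ is a candidate of the shortest node whose cell contains it.*

*Proof.* (1) Let $|I|=\ell$. A candidate has no border $U$ with $|U|<\ell$. For a leaf, this holds by definition. In case (→) such a border gives a square $UU$ centered at $n-y$, and in case (←) it gives one centered at $x$.

So if the candidate is bordered, its shortest border has length in $[\ell',2\ell')$ for a power of two $\ell'\ge\ell$. Let $J\supseteq I$ have length $\ell'$. The border is a rigid repeat with source in $F_J$ and target in $G_{\ell'}$. It is therefore contained in a repeat of $\mathcal M_J$, and that repeat covers the point. Conversely, covered points are bordered.

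(2) This is clear if the node is a leaf. Otherwise its length $\ell$ satisfies $K\ell/2\le y$, that is, $\ell\le y/512$. Put $p=n-x-y$. Since the point is anchored, $(x,x+\ell,p)$ or $(x-\ell,x,p)$ is a rigid repeat, and the corresponding cut in (→) or (←) is square-free. This repeat has its source in $F_I$ and its target in $G_\ell$, so a repeat of $\mathcal M_I$ contains it. ∎

It remains to find an uncovered candidate that minimizes $x+y$.

## 5. Packed strings: Theorem 1(c)

Basic queries take $O(1)$ time after deterministic $O(n/\log_\sigma n)$-time preprocessing [KK, KRRW]. Let $\tau$ be the largest power of two not exceeding $\frac1{20}\log_\sigma n$. If there is none, take $\tau=1$; the tables below are then unnecessary. There are $O(n/\tau)$ nodes, so computing all $\mathcal M_I$ and $Q_I$ takes $O(n/\tau)$ time.

**Tables.** For a leaf $I$, the fragment $F_I$ occupies at most $\frac12\log_2n$ bits. Since $G_\tau$ is fixed, the content of $F_I$ determines the following, relative to $I$:

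- which cuts of $I$ are centers of squares with root shorter than $\tau$;
- the candidates of $I$.

The only exceptions are $O(1)$ leaves near the ends of $T$, which we tabulate separately. We tabulate these square centers, and also the best candidate subject to any given ranges for $x$, $y$ and $x+y$. This takes $\sqrt n\,\tau^{O(1)}$ time.

**Square-free cuts.** By $(**)$, all remaining square centers are covered by the $O(n/\tau)$ intervals of the sets $Q_I$. Store the bit vector of square-free cuts in chunks of $\tau$ bits. Each interval needs $O(1)$ word operations on its two end chunks, and a difference array handles the chunks between them. Prefix counts over the chunks then let us test in $O(1)$ time whether an interval contains a square-free cut.

Consequently, at any node we can find the least value of $x+y$ among the candidates within given ranges for $x$, $y$ and $x+y$ in $O(1)$ time.

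**Removing covered points.** Traverse the tree from the root. A triangle from $\mathcal M_J$, with $J\supseteq I$, is *active* at $I$ if the first or third inequality of (4) holds on part, but not all, of the cell of $I$.

An inactive triangle either misses the cell or meets it in a set of the form $\{y\ge b\}$. Since cells are nested, it stays inactive at all descendants. So we pass down only the active triangles and the least such threshold $b$.

Suppose that $t$ triangles are active at $I$. Their sides and the threshold split the cell into $O((t+1)^3)$ regions, each given by ranges for $x$, $y$ and $x+y$. Each region is entirely covered or entirely uncovered. We query the uncovered regions, in $O((t+1)^4)$ time in total.

A triangle is active at $O(1)$ nodes of each level. Consider the nodes of length $\ell$ whose highest active triangle comes from $h$ levels above. There are $O(N/(2^h\ell))$ such nodes, and each has $t=O(h+1)$. The total time is therefore
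$$O(n/\tau)+\sum_{\ell=\tau,2\tau,\dots}\ \sum_{h\ge0}O\!\left(\frac{N(h+1)^4}{2^h\ell}\right)=O(n/\tau).$$
A final binary search in the best region gives an occurrence. ∎

## 6. Quantum queries and small space: Theorem 1(d, e)

We use three facts about the adversary bound $\operatorname{Adv}$, as stated in [CKKSW, Theorem 1, Lemmas 1 and 2].

- The bounded-error quantum query complexity of $f$ is $\Theta(\operatorname{Adv}(f))$.
- For Boolean $f_1,f_2$, possibly sharing variables, $\operatorname{Adv}(f_1\vee f_2)^2\le\operatorname{Adv}(f_1)^2+\operatorname{Adv}(f_2)^2$.
- If $h(T)=g_{f(T)}(T)$ with all $g_s$ Boolean, then $\operatorname{Adv}(h)\le O(\operatorname{Adv}(f))+\max_s\operatorname{Adv}(g_s)$.

Binary search combined with quantum string matching [RV] answers a basic query on fragments of length $O(\ell)$ with $\tilde O(\sqrt\ell)$ queries. The same bound therefore holds for computing $\mathcal M_I$ and $Q_I$, which are deterministic functions of $T$.

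In the definition of the candidates of a node of length $\ell$, replace "square-free" by the following weaker test: the cut lies outside $Q_J$ for every node $J$ of length at most $\ell$ that contains it. By $(**)$, square-free cuts pass this test, and centers of squares with root length at most $\ell$ fail it. So the proof of Lemma 8 is unchanged.

Consider two decision problems, each specified by a node $I$ of length $\ell$ and an explicit set $E$.

- **Cut problem.** Does $E\subseteq I$ contain a cut $z$ with $z\notin Q_J$ for all nodes $J$ such that $z\in J\subseteq I$?
- **Point problem.** Does $E$ contain a candidate of some node $I'\subseteq I$ that is not covered by $\mathcal M_J$ for any $J$ with $I'\subseteq J\subseteq I$?

Let $C(\ell)$ and $P(\ell)$ be their largest adversary bounds over all $I$ and $E$. Both are $O(1)$ for $\ell=1$.

For the cut problem, compute $Q_I$ and remove it from $E$. What remains is the OR of two instances at the children.

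For the point problem, compute $\mathcal M_I$ and remove the covered points from $E$. What remains is the OR of two instances at the children and of $O(1)$ cut problems of length $\ell$. The cut problems test the candidate segments of $I$ itself; the relevant cuts of each segment lie in at most two nodes of length $\ell$.

Hence
$$C(\ell)\le\sqrt2\,C(\ell/2)+\tilde O(\sqrt\ell),\qquad P(\ell)\le\sqrt2\,P(\ell/2)+O(C(\ell))+\tilde O(\sqrt\ell).$$
These recurrences give $P(N)=\tilde O(\sqrt n)$. Binary search at the root over the sets $E=\{x+y\le D,\ x\le D'\}$, with error reduction, finds an optimal point. This proves (d).

For (e), run the same recursions classically and depth-first. Each set $E$ is described by $O(\log n)$ triangles or intervals. A basic query takes $O(\ell)$ time and $O(1)$ space using only equality tests [GS]. The recurrences hold for time with $2$ in place of $\sqrt2$ and $\ell$ in place of $\sqrt\ell$. This gives $\tilde O(n)$ time and $\tilde O(1)$ space. ∎

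## 7. Grammar-compressed strings: Theorem 1(a)

An SLP is a grammar with rules $A\to A_1A_2$ that generates only $T$. We identify a symbol with its expansion. In $\tilde O(g)$ deterministic time, we can make the height $O(\log n)$ while keeping the size $\tilde O(g)$ [R], and support basic queries in $\tilde O(1)$ time [CKW].

For each power of two $d<n$, add a symbol for the prefix $P_d=T[0..n-d)$. Each needs $O(\log n)$ new rules, and the height remains $O(\log n)$.

For each symbol $A$, fix an occurrence $T[z_0..z_2)$, taking $z_0=0$ for the prefixes. Let $z_1$ be the cut between its children. Positions are translated between occurrences of a symbol in the obvious way.

### 7.1 Evaluating one node

For a symbol $A$, consider the bit vector that marks the cuts in $[z_0,z_2)$ at which no square *inside $A$* is centered. It is the concatenation of the children's vectors, with the centers of shortest squares crossing $z_1$ set to zero.

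A crossing square with root length in $[\ell,2\ell)$ lies within distance $4\ell$ of $z_1$. Apply Lemma 7 to that part of $A$, as in the definition of $Q_I$, for each power of two $\ell$. This gives $O(\log n)$ intervals to be set to zero.

The vector thus splits into $O(\log n)$ pieces, each all zero or copied from one child. Working bottom-up, store the prefix counts at the start of each piece, both in $A$ and in the child. A prefix count in $A$ then needs at most one recursive call. So after $\tilde O(g)$ preprocessing, we can find the first marked cut in any interval in $\tilde O(1)$ time.

Taking $A=T$, we can now *evaluate* any node $I$ in $\tilde O(1)$ time, meaning that we find its best unbordered candidate. To do so, compute $\mathcal M_J$ for all $J\supseteq I$, remove the $O(\log n)$ covered intervals from each candidate segment, and search the rest. A leaf has only $O(1)$ points, which are checked directly.

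It remains to choose $\tilde O(1)$ nodes to evaluate.

### 7.2 Free pairs

A pair $(x,y)$ with $y\ge0$ *fits* in $A$ if $z_0\le x-y$ and $x+y<z_2$. It is *free* in $A$ if it fits and no nonempty prefix of $T[x..z_2)$ is a suffix of $T[0..n-y)$. Both notions are invariant under translating $x$ to another occurrence of $A$.

If a fitting pair is not free, call the shortest such prefix its *obstacle*. An obstacle is unbordered. By the remark after (4), a repeat with source in $A$ covers no free pair, whatever its shift.

For each power of two $\ell\le n$, apply Lemma 7 to the part of $A$ within distance $(K+2)\ell$ of $z_1$ and to $G_\ell$, keeping all integer shifts. Call the result $\mathcal M_{A,\ell}$, and let $\mathcal M_A$ be the union over $\ell$. The pairs that fit in $A$ are of three kinds.

**Right pairs** satisfy $x-y\ge z_1$. They are free in $A$ exactly when they are free in $A_2$.

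**Left pairs** satisfy $x+y<z_1$. Suppose that a left pair is free in $A_1$ but not in $A$. Its obstacle crosses $z_1$, so it has length $\lambda>y$. Choose the power of two $\ell$ with $\ell\le\lambda<2\ell$. The obstacle is a rigid repeat with source within $2\ell$ of $z_1$ and target in the last $4\ell$ letters of $T$. So the pair is covered by some $(a,e,p)\in\mathcal M_A$ with $n-p=x+y+\lambda>z_1$.

When $n-p>z_1$, the third inequality of (4) holds for every left pair. Hence a left pair is free in $A$ exactly when it is free in $A_1$ and avoids the $O(\log n)$ *quadrants*
$$\{x\ge a,\ y\ge n-e-p\},\qquad(a,e,p)\in\mathcal M_A,\quad n-p>z_1.$$

**Middle pairs** satisfy $x-y<z_1\le x+y$. Let $\ell$ be the least power of two with $y<K\ell$. Call the pair an *$A$-candidate* if $\ell=1$, or if some repeat of $\mathcal M_{A,\ell}$ satisfies $x+y=n-p$ and (→) or (←). In (←) we now require only that no square inside $A$ is centered at $x$.

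As in Lemma 8, an $A$-candidate has no obstacle shorter than $\ell$. An obstacle with length in $[\ell',2\ell')$, for a power of two $\ell'\ge\ell$, has its source within $(K+2)\ell'$ of $z_1$ and its target in $G_{\ell'}$. So an $A$-candidate is free exactly when $\mathcal M_A$ does not cover it.

Define a set $S(A)$ of free pairs recursively. For a letter, it consists of the only fitting pair if that pair is free, and is empty otherwise. For $A\to A_1A_2$, it consists of:

- the pairs of $S(A_1)$ that avoid the quadrants;
- the free $A$-candidates;
- the pairs of $S(A_2)$.

Let $\operatorname{first}_A(b)$ be a pair of $S(A)$ with $y<b$ and least $x$, if there is one.

**Lemma 9.** *After $\tilde O(g)$ preprocessing, $\operatorname{first}_A(b)$ can be computed in $\tilde O(1)$ time.*

*Proof.* The $A$-candidates lie on $O(\log n)$ diagonal segments, apart from $O(1)$ pairs with $y<K$. The best free one is found directly, as in Section 7.1.

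Let $\operatorname{left}_A(b)$ be the answer among the left pairs. To compute it, let $(x,y)=\operatorname{first}_{A_1}(b)$. If this pair does not exist or avoids all quadrants, we are done.

Otherwise it lies in a quadrant with corner $(a,b')$, where $a\le x$ and $b'\le y<b$. Every pair $(x',y')\in S(A_1)$ with $b'\le y'<b$ has $x'\ge x\ge a$, so it lies in the same quadrant. We may therefore return $\operatorname{left}_A(b')$. We precompute these answers for the $O(\log n)$ corner heights $b'$, in increasing order. By binary search, we also precompute the least $b$ for which $\operatorname{left}_A(b)$ exists, if any.

Left pairs have smaller $x$ than right pairs. So a query calls $A_1$ if $\operatorname{left}_A(b)$ exists, and calls $A_2$ otherwise. It then compares the result with the best middle pair. This is one recursive call per level. Preprocessing needs $O(\log n)$ queries per symbol, bottom-up. ∎

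### 7.3 The algorithm

For every power of two $\ell\le N$, evaluate the following nodes of length $\ell$:

1. the nodes within distance $5K\ell$ of $0$ or of $n$;
2. for every $d$ such that $(x^*,y^*)=\operatorname{first}_{P_d}(K\ell)$ exists, the nodes that meet $[x^*,x^*+K\ell]$.

Return the best point found. This evaluates $O(\log^2n)$ nodes, so the total time is $\tilde O(g)$.

For correctness, let $(x_0,y_0)$ be an anchored LUF, of length $m=n-x_0-y_0$. Let $\ell$ be the least power of two with $y_0<K\ell$. By Lemma 8, it suffices to show that the node of length $\ell$ containing $x_0$ is evaluated. If $x_0<y_0$ or $m<4K\ell$, rule 1 selects it.

Otherwise, choose the power of two $d$ with $m/4<d\le m/2$. Then $K\ell<d$, and $(x_0,y_0)$ fits in $P_d$. Consider any pair $(x,y)$ that fits in $P_d$ and has $x\le x_0$ and $y<K\ell$. The prefix $P_d$ ends before $n-y$. It also contains the first half of $T[x..n-y)$, because
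$$\frac{x+n-y}{2}\le n-\frac m2\le n-d.$$
So such a pair is free in $P_d$ exactly when it is unbordered. In particular, $(x_0,y_0)$ is free in $P_d$.

Let $A$ be the lowest vertex of the parse tree of $P_d$ in which $(x_0,y_0)$ fits. The pair is free in $A$ and in all its ancestors. Either $A$ is a letter, or the pair is a middle pair of $A$.

In the latter case it is an $A$-candidate. For $\ell=1$ this is immediate. For $\ell>1$ we have $\ell\le y_0$, so the $\ell$ letters on each side of $x_0$ lie inside $A$. The rigid repeat from the proof of Lemma 8(2) therefore transfers to the fixed occurrence of $A$, where a repeat of $\mathcal M_{A,\ell}$ contains it. The required square-freeness also holds, since a square-free cut of $T$ is the center of no square inside $A$.

Thus the pair belongs to $S(A)$, and hence to $S(P_d)$. It follows that $x^*\le x_0$, so $(x^*,y^*)$ is unbordered. By optimality,
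$$x_0\le x_0+y_0\le x^*+y^*<x^*+K\ell.$$
So rule 2 selects the required node. ∎

## 8. Run-length encoded strings: Theorem 1(b)

Part (a) already gives $r\log^{O(1)}n$ time. We now remove the dependence on $n$. Assume $r\ge2$. By Fact A, an unbordered fragment of length at least two stays unbordered when extended to the enclosing run boundaries. In particular, every LUF starts and ends at run boundaries.

Replace each run length by its rank among the distinct run lengths. The resulting string $T'$ has length at most $r^2$ and an SLP of size $O(r\log r)$. Basic queries on $T'$ therefore take $\log^{O(1)}r$ time after $r\log^{O(1)}r$ preprocessing.

In either string, each of the following words uses only run lengths that occur in that string:

- the longest common prefix of two suffixes starting at run boundaries;
- the root of a square centered at a run boundary;
- a border of a fragment between run boundaries whose first and last letters differ.

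Whether such a word starts at, ends at, or starts after a given run boundary is decided by comparing letters and run lengths. These comparisons have the same outcomes in $T$ and $T'$. A fragment of length at least two whose first and last letters agree is bordered in either string. Hence, for fragments between run boundaries that span at least two runs, unborderedness and conditions (I) and (II) are preserved in both directions.

The image of a special LUF is therefore special in $T'$. Indeed, an unbordered fragment properly containing the image would extend to run boundaries, and would map back to a longer unbordered factor of $T$. The image need not be an LUF of $T'$, but Corollary 6 and Lemma 8 still apply to it. So it is a candidate in $T'$ or in its reversal.

For each run boundary $x$ and each of the $O(\log r)$ nodes $I$ containing it, only $O(1)$ points $(x,y)$ can be candidates of $I$, and $\mathcal M_I$ identifies them. Keep those that end at a run boundary and span at least two runs.

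Test each of these fragments for a border. For every power of two $\ell$, apply Lemma 7 to its first and last $2\ell$ letters, and check whether a repeat with positive shift covers the point. This detects the shortest border if there is one. Among the unbordered fragments, return one whose preimage in $T$ is longest. The algorithm uses $O(r\log^2r)$ basic queries on $T'$ and its reversal. ∎
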